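\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{corollary}{Corollary}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\F{{\mathcal F}}

\begin{document}
\title{The dimension of the Niblo--Reeves complex of a Coxeter group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the dimension of the CAT(0) cube complex that Niblo and Reeves attached to a Coxeter
group, that is, the largest number of pairwise intersecting walls. For groups of rank $n$ with
finite labels at most $M$, where $M\ge3$, we prove that its maximum has order $n^3+nM$, with
absolute constants. For Weyl groups of Kac--Moody algebras the maximum is $n^3/6+O(n^2)$. For the
group $E_n$ with $n\ge9$ the dimension is exactly $\binom{n+1}{3}$, with at most five exceptions.
\end{abstract}

\maketitle

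\section{Introduction}

Niblo and Reeves \cite{NR} showed that a finitely generated Coxeter group $W$ acts properly on a
finite-dimensional CAT(0) cube complex whose hyperplanes correspond to the walls of $W$. The
dimension $\nu(W)$ of this complex is the largest number of walls that intersect pairwise. The
same number occurs in the theory of Hecke algebras. Chen and Hu \cite{CH} proved that Lusztig's
$a$-function is bounded by comparing it with $\nu(W)$; the optimal bound for the $a$-function
has since been obtained by other means, see \cite{HX}. We are interested in how large $\nu(W)$
can be.

Walls that intersect pairwise need not have a common point, and so $\nu(W)$ cannot be read off
from the finite parabolic subgroups. It equals the largest number of reflections in such a
subgroup when $W$ is finite, affine or of rank three, but it can be larger already in rank four
\cite{CH}. In general, finiteness of $\nu(W)$ comes from the fact that intersecting walls meet
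at finitely many angles. Chen and Hu combine this fact with Ramsey's theorem. One can instead
use the absolute bound for systems of lines \cite{DGS}, which gives a polynomial in the rank,
but its degree grows with the number of angles and hence with the labels of $W$. To our
knowledge, the true order of growth has not been determined.

We show that the exponent is three, whatever the labels are. If $W$ has rank $n$ and its finite
labels are at most $M$, then
$$\nu(W)\le\binom{5n+2}{3}+\frac{nM}{2},$$
and both terms have the right order. If no label equals $5$, $7$ or $9$, the first term can be
replaced by $\binom{n+2}{3}+5n$, which is asymptotically sharp. We also find the exact maximum
when $M$ is large compared with $n^2$, and we compute $\nu(E_n)$ for all but five values of
$n\ge9$.

For simply laced groups the upper bound is an application of the inertia form of the absolute
bound, due to Bannai, Blokhuis, Delsarte and Seidel \cite{BBDS}, \cite{Bl}. The main step is
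to bring arbitrary labels within reach of the same argument. We replace the number
$2\cos(\pi/m)$ in the geometric representation by a $5\times5$ matrix. The matrices of
different labels need not commute, and this lets us prescribe, separately for each label, new
inner products for the pairs of roots that meet at a small multiple of $\pi/m$. Roots that meet
at a larger multiple turn out to be orthogonal to the rest of the family. Representations of
this shape are known: they occur in Lusztig's unfolding \cite{Lu} and in the study of the
subregular cell \cite{DPWX}, \cite{Hu}.

\smallskip

Two finer questions are left open. We do not obtain the sharp coefficient of $n^3$ when the
labels $5$, $7$ or $9$ occur, and for simply laced groups of rank $n>10$ our upper and lower
bounds for the maximum differ by one.

\section{Preliminaries}

We collect the facts about root systems that will be needed. General references are
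\cite{BB} and \cite{Hum}.

\subsection{}
Let $(W,S)$ be a Coxeter system of finite rank $n=\#S$, with length function $l$. The orders
$m_{st}$ of the products $st$, for $s\ne t$ in $S$, are its {\it labels}. Throughout, $M\ge2$
is an integer that bounds all the finite labels.

Let $V$ be the real vector space with basis $\alpha_s$ ($s\in S$) and the symmetric form
$$(\alpha_s,\alpha_s)=2,\qquad (\alpha_s,\alpha_t)=-2\cos(\pi/m_{st}),$$
where the last number is $-2$ if $m_{st}=\infty$. The generator $s$ acts by
$x\mapsto x-(x,\alpha_s)\alpha_s$. The vectors $w\alpha_s$ are the {\it roots}, and $r_\beta$
denotes the reflection in a root $\beta$. Every root is positive or negative, and $w\alpha_s$
is positive if and only if $l(ws)>l(w)$. We write $W_{st}=\langle s,t\rangle$.

\subsection{}\label{planes}
Two non-proportional roots $\beta,\gamma$ {\it cross} if $|(\beta,\gamma)|<2$. This happens
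exactly when $r_\beta r_\gamma$ has finite order \cite[Proposition 4.5.4]{BB}, that is, when
the two walls intersect. A set of roots is a {\it crossing set} if any two of its elements
cross. The dimension of the complex constructed in \cite{NR} is
$$\nu(W)=\max\{\#\F\mid \F\ \text{is a crossing set}\}.$$

By a {\it plane of type $m$} we mean a subspace $\Pi=w(\R\alpha_s+\R\alpha_t)$ with
$m_{st}=m<\infty$. The form is positive definite on $\Pi$, and $\Pi$ contains exactly $2m$
roots, which are evenly spaced. The {\it angle} of two of them is the angle between the lines
they span, so it equals $j\pi/m$ with $0\le j\le m/2$.

Any two crossing roots span a plane in this sense. Indeed, the finite group generated by their
reflections is conjugate into a finite standard parabolic subgroup. In a finite root system,
the roots lying in a given subspace form a conjugate of a standard subsystem.

\subsection{}\label{dyer}
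We shall use the theorem of Deodhar \cite{De} and Dyer \cite{Dy} on a subgroup $W'$ generated
by reflections. There is a set $\Delta'$ of positive roots, the {\it canonical simple system},
with the following properties:
\begin{itemize}
\item[(i)] the reflections in $\Delta'$ are Coxeter generators of $W'$, and every root whose
reflection lies in $W'$ belongs to $W'\Delta'$;
\item[(ii)] the inner product of two distinct elements of $\Delta'$ is either $\le-2$ or equal
to $-2\cos(\pi/k)$ for an integer $k\ge2$;
\item[(iii)] $\Delta'$ contains $\alpha_s$ whenever $s\in S\cap W'$;
\item[(iv)] if $W'$ is generated by $d$ reflections, then $\#\Delta'\le d$.
\end{itemize}

When $\Delta'$ is linearly independent we also have (compare \cite{Br}):
\begin{itemize}
\item[(v)] the non-zero coefficients of a root of $W'\Delta'$ in the basis $\Delta'$ have
absolute value at least $1$.
\end{itemize}
In rank two this is a direct computation. In general, write a positive root as $w\alpha$ with
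$\alpha\in\Delta'$ and $1\ne w\in W'$, and let $\alpha'\in\Delta'$ give a right descent of $w$.
Factor $w=w'u$, where $u\in\langle r_\alpha,r_{\alpha'}\rangle$ and $w'$ is shortest in its
coset. Then $w\alpha$ is a combination of the positive roots $w'\alpha$ and $w'\alpha'$ with
coefficients in $\{0\}\cup[1,\infty)$, and we conclude by induction on the length of $w$ in $W'$.

\section{Gram matrices}

The results of this section are instances of the absolute bound \cite{DGS} and of its version
for indefinite forms \cite{BBDS}, \cite{Bl}. We include proofs in the form that we need.

\subsection{}\label{cubic}
\begin{lemma}
Let $G$ be a real symmetric $N\times N$ matrix of rank at most $d$. Then the matrices
$$\big(G_{ij}^3\big)\quad\text{and}\quad\big(4G_{ij}^3-G_{ii}G_{jj}G_{ij}\big)$$
have rank at most $\binom{d+2}{3}$. In particular, if $G$ has $2$ on the diagonal and its other
entries are $0$ or $\pm1$, then $N\le\binom{d+2}{3}$.
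\end{lemma}

\begin{proof}
Write $G_{ij}=(x_i,x_j)$ for vectors $x_i$ in a space of dimension $d$ with a symmetric form.
In either matrix, each row consists of the values of a homogeneous cubic polynomial at
$x_1,\dots,x_N$. Such polynomials form a space of dimension $\binom{d+2}{3}$. Under the last
hypothesis the second matrix is $24I$.
\end{proof}

\subsection{}\label{inertia}
\begin{prop}
Let $G$ be a symmetric $N\times N$ matrix of rank at most $d$, with $2$ on the diagonal and
with other entries $0$ or $\pm1$. If $d=10$, then $N\le165$. If $d>10$, then
$N\le\binom{d+1}{3}+1$.
\end{prop}

\begin{proof}
If the rank is at most $9$, then $N\le165$ by Lemma~\ref{cubic}. The asserted bounds increase
with $d$, so we may suppose that the rank equals $d\ge10$. Write $G_{ij}=(x_i,x_j)$, where the
$x_i$ span a non-degenerate space $U$ of signature $(p,q)$, with $p+q=d$.

If $q=0$, the $x_i$ generate a Euclidean integral lattice, and they are pairwise
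non-proportional elements of a simply laced root system of rank $d$. Its components have Coxeter
numbers at most $\max(30,2d-2)$. Hence $N\le\max(15d,\,d(d-1))\le\binom{d+1}{3}$.

Suppose that $q\ge1$. Let $T\subset U^{\otimes3}$ be the space of symmetric tensors, with the
induced form $\langle\ ,\ \rangle$. The monomials in an orthogonal basis of $U$ are orthogonal
in $T$, so the positive index of $T$ is
$$P=\binom{p+2}{3}+p\binom{q+1}{2}.$$
Let $c\colon T\to U$ be the contraction, defined by $c(x^{\otimes3})=(x,x)x$. In an orthogonal
basis with squared lengths $\epsilon_a=\pm1$, its adjoint is given by
$$(c^*y)_{abe}=\tfrac13(\epsilon_a\delta_{ab}y_e+\epsilon_a\delta_{ae}y_b+\epsilon_b\delta_{be}y_a).$$
Thus $cc^*$ is multiplication by $\lambda=(d+2)/3$. It follows that $T=\ker c\oplus c^*U$ is an
orthogonal decomposition, and that $\ker c$ has positive index $P-p$.

Now consider the form
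$$\Psi(\xi,\eta)=\langle\xi,\eta\rangle-\tfrac14(c\xi,c\eta).$$
We have $\Psi(x_i^{\otimes3},x_j^{\otimes3})=G_{ij}^3-G_{ij}=6\delta_{ij}$, so $N$ is at most
the positive index of $\Psi$. The decomposition above is orthogonal for $\Psi$ too. On $\ker c$
the two forms agree, while
$$\Psi(c^*y,c^*y')=\frac{\lambda(10-d)}{12}\,(y,y').$$
Therefore $N\le P-p$ if $d=10$, and $N\le P-p+q$ if $d>10$. Finally, Vandermonde's identity for
$d+1=(p+2)+(q-1)$ gives
$$\binom{d+1}{3}-(P-p)=(q-1)\,\frac{p^2-p+2}{2}+2\binom{q-1}{2}+\binom{q-1}{3}\ \ge\ q-1.$$
Both bounds follow.
\end{proof}

\section{Roots with matrix coefficients}

\subsection{}\label{admissible}
For $j\in\Z$ let $c_j$ be the polynomial with $c_j(2\cos\theta)=2\cos j\theta$. Put $E=\R^5$.
For a finite $m\ge2$, call an endomorphism $X$ of $E$ {\it $m$-admissible} if it is
diagonalizable and each of its eigenvalues is $2\cos\theta$ for one of the angles
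$$\theta_i=\frac{(2i-1)\pi}{m},\qquad 1\le i\le\lfloor m/2\rfloor.$$
These angles lie in $(0,\pi)$, and $m\theta_i$ is an odd multiple of $\pi$. Hence
$c_{j+m}(X)=-c_j(X)$. We also have
\begin{align*}
c_h(X)&=0 &&\text{if } m=2h,\\
I+\sum_{j=1}^h(-1)^jc_j(X)&=0 &&\text{if } m=2h+1.
\end{align*}
The second identity holds because $-e^{\sqrt{-1}\,\theta_i}$ is then an $m$-th root of unity
different from~$1$.

\begin{lemma}
Let $k=\min(5,\lfloor m/2\rfloor)$ and let $y_1,\dots,y_{k-1}$ be real numbers. There is an
$m$-admissible matrix $X$ such that the $(1,1)$-entry of $c_j(X)$ equals $y_j$ for $1\le j<k$.
\end{lemma}

\begin{proof}
The numbers $d_i=2\cos\theta_i$ ($1\le i\le k$) are distinct, and $c_j$ has degree $j$. So
there are real numbers $\mu_i$ with
$$\sum_{i=1}^k\mu_i=1,\qquad \sum_{i=1}^k\mu_i\,c_j(d_i)=y_j\quad(1\le j<k).$$
For $k<i\le5$ put $d_i=d_1$ and $\mu_i=0$. Regard $\mu=(\mu_1,\dots,\mu_5)$ as a linear form
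on $E$. Let $X$ be the matrix of $\mathrm{diag}(d_1,\dots,d_5)$ in a basis that consists of
$(1,\dots,1)$ followed by a basis of $\ker\mu$. For any polynomial $f$, the $(1,1)$-entry of
$f(X)$ is then $\sum\mu_if(d_i)$.
\end{proof}

\subsection{}\label{rep}
Choose an $m$-admissible matrix $X_m$ for every finite label $m$, and put $X_\infty=2I$. Let
$\widehat V$ be the direct sum of copies of $E$ indexed by $S$, and let
$a_s\colon E\to\widehat V$ be the inclusions. Define $b_s\colon\widehat V\to E$ by
$$b_sa_s=2I,\qquad b_sa_t=-X_{m_{st}}\quad(t\ne s).$$
Then $\rho(s)=1-a_sb_s$ is an involution of $\widehat V$.

Suppose that $m=m_{st}$ is finite, and write $X=X_m$. The block matrix
$$\begin{pmatrix}2I&-X\\-X&2I\end{pmatrix}\eqno(1)$$
is invertible. Hence $\widehat V$ is the direct sum of $a_sE\oplus a_tE$ and of
$\ker b_s\cap\ker b_t$, and both $\rho(s)$ and $\rho(t)$ fix the latter space pointwise.

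Let $e$ be an eigenvector of $X$ with eigenvalue $2\cos\theta$. In the Euclidean plane put
$v_i=\sqrt2\,(\cos i\theta,\sin i\theta)$. Since $v_{i+m}=-v_i$, we may read $i$ modulo $2m$.
Identify the span of $a_se$ and $a_te$ with this plane by $a_se=v_0$ and $a_te=v_{m-1}$. On it,
$b_s$ and $b_t$ are the scalar products with $v_0$ and $v_{m-1}$, multiplied by $e$. Thus
$\rho(s)$ and $\rho(t)$ are the reflections in these two vectors, and
$$\rho(s)v_i=v_{m-i},\qquad\rho(t)v_i=v_{m-2-i}.\eqno(2)$$
In particular $(\rho(s)\rho(t))^m=1$, so $\rho$ extends to a representation of $W$.

Note that the permutations of the indices in (2) do not depend on $\theta$. For $\theta=\pi/m$
they describe the action of $W_{st}$ on the $2m$ ordinary roots in $\R\alpha_s+\R\alpha_t$.

\subsection{}\label{lift}
\begin{lemma}
For a root $\beta=w\alpha_s$, the maps
$$a_\beta=\rho(w)a_s,\qquad b_\beta=b_s\rho(w)^{-1}$$
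depend only on $\beta$. Suppose that $\beta,\gamma$ lie in a plane of type $m$ and have angle
$j\pi/m$. Then there is a sign $\varepsilon$ such that
$$(\beta,\gamma)=\varepsilon\cdot2\cos(j\pi/m),\qquad
b_\beta a_\gamma=b_\gamma a_\beta=\varepsilon\,c_j(X_m).$$
In particular, $b_\beta a_\gamma=0$ whenever $\beta$ and $\gamma$ are orthogonal roots.
\end{lemma}

\begin{proof}
For $a_\beta$ it is enough to show that $w\alpha_s=\alpha_{s'}$ implies $\rho(w)a_s=a_{s'}$. We
use induction on $l(w)$, the case $w=1$ being clear. Choose $t\in S$ with $l(wt)<l(w)$; then
$t\ne s$. Write $w=w'u$, where $u\in W_{st}$ and $w'$ is shortest in $wW_{st}$. Then $u\ne1$
and $l(us)>l(u)$. So $u\alpha_s=x\alpha_s+y\alpha_t$ with $x,y\ge0$, and
$$\alpha_{s'}=x\,w'\alpha_s+y\,w'\alpha_t.$$
Here $w'\alpha_s$ and $w'\alpha_t$ are non-proportional positive roots, and $\alpha_{s'}$ spans
an extreme ray of the positive cone. Hence $x=0$ or $y=0$, that is, $u\alpha_s=\alpha_r$ with
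$r\in\{s,t\}$.

If $m_{st}$ were infinite, then $x,y$ would be the positive numbers $l(u)$ and $l(u)+1$ in some
order. So $m_{st}$ is finite. By the last remark of \ref{rep}, the equality
$u\alpha_s=\alpha_r$ gives $\rho(u)a_se=a_re$ for every eigenvector $e$ of $X_{m_{st}}$. Thus
$\rho(w)a_s=\rho(w')a_r$. Since $w'\alpha_r=\alpha_{s'}$, the induction hypothesis applies.

We have $\rho(r_\beta)=1-a_\beta b_\beta$ and $a_\beta$ is injective, so $b_\beta$ also depends
only on $\beta$. By construction $b_{w\beta}a_{w\gamma}=b_\beta a_\gamma$. We may therefore
suppose that $\beta,\gamma$ lie in $\R\alpha_s+\R\alpha_t$, with indices $i,i'$ modulo $2m$.
For an eigenvector $e$ as in \ref{rep} we then have $a_\gamma e=v_{i'}$, and on the
corresponding plane $b_\beta$ is the scalar product with $v_i$, multiplied by $e$. Hence
$$b_\beta a_\gamma=c_{i-i'}(X_m),\qquad(\beta,\gamma)=c_{i-i'}(2\cos(\pi/m)).$$
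The formulas follow because $i-i'\equiv\pm j$ modulo $m$. Finally, orthogonal roots cross, and
for them $j=m/2$, so that $c_j(X_m)=0$.
\end{proof}

\section{Wide planes}

Lemma~\ref{admissible} controls only the first four angles in a plane of large type. We now
show that this is enough.

\subsection{}\label{narrow}
\begin{lemma}
Let $\Pi$ be a plane of type $m\ge11$ and let $\theta=\pi/m$. Let $\delta$ be a root that
neither lies in $\Pi$ nor is orthogonal to it, and let $\delta_\Pi$ be its orthogonal projection
to $\Pi$. Then
\begin{itemize}
\item[(i)] $(\delta_\Pi,\delta_\Pi)\ge1/(2\sin^2\theta)>2$;
\item[(ii)] two roots of $\Pi$ that both cross $\delta$ have angle at most $4\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
We may suppose that $\Pi=\R\alpha_s+\R\alpha_t$. By \ref{dyer}, the canonical simple system of
$\langle s,t,r_\delta\rangle$ is a basis $\{\alpha_s,\alpha_t,\eta\}$ of $\Pi+\R\delta$. The
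numbers $x=-(\eta,\alpha_s)$ and $y=-(\eta,\alpha_t)$ lie in $\{0\}\cup[1,\infty)$. They are not
both zero, since otherwise $\delta=\pm\eta$ would be orthogonal to $\Pi$. Therefore
$$(\eta_\Pi,\eta_\Pi)=\frac{x^2+y^2+2xy\cos\theta}{2\sin^2\theta}\ge\frac1{2\sin^2\theta}>2.$$
By \ref{dyer}(v) we have $\delta-\delta_\Pi=z(\eta-\eta_\Pi)$ with $|z|\ge1$. Hence
$$2-(\delta_\Pi,\delta_\Pi)=z^2\big(2-(\eta_\Pi,\eta_\Pi)\big)\le2-(\eta_\Pi,\eta_\Pi),$$
which proves (i).

Let $\beta$ be a root of $\Pi$, and let $\psi\in[0,\pi/2]$ be the angle between $\R\beta$ and
the line in $\Pi$ orthogonal to $\delta_\Pi$. By (i) we have
$|(\beta,\delta)|\ge\sin\psi/\sin\theta$. If $\beta$ crosses $\delta$, this gives
$$\sin\psi<2\sin\theta<\sin(5\theta/2).$$
The last inequality follows from $\sin u\ge u(1-u^2/6)$ and $5\theta/2<0.72$. So
$\psi<5\theta/2$. Two such roots have angle less than $5\theta$, and this angle is a multiple of
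$\theta$.
\end{proof}

\subsection{}\label{wide}
Let $\F$ be a finite crossing set. A plane of type $m$ is {\it wide} for $\F$ if $m\ge11$ and it
contains two roots of $\F$ with angle greater than $4\pi/m$. Let $\F_0$ be the set of roots of
$\F$ that lie in no wide plane.

\begin{prop}
The wide planes are orthogonal to each other and to $\F_0$. Let $w_\F$ be their number and put
$d=n-2w_\F$. Then $d\ge0$, and
\begin{itemize}
\item[(i)] $\#\F_0\le\binom{5d+2}{3}$;
\item[(ii)] $\#\F_0\le\binom{d+2}{3}+5d$ if no label of $W$ equals $5$, $7$ or $9$.
\end{itemize}
\end{prop}

\begin{proof}
1) By Lemma~\ref{narrow}(ii), every root of $\F$ outside a wide plane is orthogonal to that
plane. Let $\Pi\ne\Pi'$ be wide, and let $\beta,\gamma$ be two roots of $\F$ spanning $\Pi'$. If
neither lies in $\Pi$, then $\Pi'\perp\Pi$.

Otherwise we may suppose that $\beta\in\Pi$ and $\gamma\perp\Pi$. Choose a root
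$\delta=x\beta+y\gamma$ of $\Pi'$ with $xy\ne0$. Then $x^2+y^2=1$ and $\delta_\Pi=x\beta$,
contrary to Lemma~\ref{narrow}(i). So the wide planes are mutually orthogonal. They are
positive definite, and so $\F_0$ lies in their orthogonal complement, which has dimension $d$.

\medskip

2) For any choice of the matrices $X_m$, let $g_{\beta\gamma}$ be the $(1,1)$-entry of
$b_\beta a_\gamma$, where $\beta,\gamma\in\F_0$. By Lemma~\ref{lift}, the matrix $g$ is
symmetric and has $2$ on the diagonal. We claim that its rank is at most $5d$.

In each wide plane $w(\R\alpha_s+\R\alpha_t)$ take the two roots $w\alpha_s$ and $w\alpha_t$.
The maps $b$ of all these roots together give a map
$\mathbf b\colon\widehat V\to E^{2w_\F}$, and their maps $a$ give a map $\mathbf a$ in the
opposite direction. By Lemma~\ref{lift}, the composite $\mathbf b\mathbf a$ is block diagonal
with blocks of the form (1). Hence $\mathbf b$ is onto, and its kernel has dimension $5d$. By
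the same lemma this kernel contains $a_\gamma E$ for every $\gamma\in\F_0$. The claim follows.

Two distinct roots of $\F_0$ span a plane of some type $m$, and this plane is not wide. So
their angle $j\pi/m$ satisfies one of the following conditions, where
$k=\min(5,\lfloor m/2\rfloor)$:
\begin{itemize}
\item[(a)] $1\le j<k$;
\item[(b)] $m\le10$ and $j=\lfloor m/2\rfloor$.
\end{itemize}

\medskip

3) Choose all the $X_m$ by Lemma~\ref{admissible} with $y_j=0$. In case (a) we get
$g_{\beta\gamma}=0$. In case (b) the identities of \ref{admissible} give $g_{\beta\gamma}=0$ for
even $m$ and $g_{\beta\gamma}=\pm1$ for odd $m$. Lemma~\ref{cubic}, applied to $g$, now proves
(i).

\medskip

4) Suppose that no label is $5$, $7$ or $9$. This time choose the $X_m$ with
$y_j=(2\cos(j\pi/m))^3$. We claim that $g_{\beta\gamma}=(\beta,\gamma)^3$ for $\beta\ne\gamma$.
In case (a) this is the choice just made. In case (b), either $m$ is even and both sides vanish,
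or $m=3$, $X_3=I$ and both sides equal $\varepsilon$. Therefore
$$\big((\beta,\gamma)^3\big)_{\beta,\gamma\in\F_0}-g=6I.$$
The first matrix has rank at most $\binom{d+2}{3}$ by Lemma~\ref{cubic}, and $g$ has rank at
most $5d$. This proves (ii).
\end{proof}

\section{Dimension}

\subsection{}\label{main}
\begin{theorem}
Let $W$ be a Coxeter group of rank $n$ whose finite labels are at most $M$. Then
\begin{itemize}
\item[(i)] $\nu(W)\le\binom{5n+2}{3}+\frac12nM$;
\item[(ii)] $\nu(W)\le\binom{n+2}{3}+5n+\frac12nM$ if no label equals $5$, $7$ or $9$;
\item[(iii)] if $M\le10$, the term $\frac12nM$ can be omitted in {\rm(i)} and {\rm(ii)};
\item[(iv)] if $M\le3$, then $\nu(W)\le165$ for $n=10$, and $\nu(W)\le\binom{n+1}{3}+1$ for
$n>10$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\F$ be a finite crossing set. It has at most $n/2$ wide planes, and none if $M\le10$. Each
of them contains at most $M$ roots of $\F$. So (i)--(iii) follow from Proposition~\ref{wide}.
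If $M\le3$, then distinct roots of $\F$ have inner product $0$ or $\pm1$, and (iv) follows from
Proposition~\ref{inertia}.
\end{proof}

Some restriction on the labels is needed in (ii): the finite group $H_4$ has $60$ walls, while
the bound would be $50$.

\subsection{}\label{En}
We recall the classical model of the Coxeter group $E_n$, $n\ge3$. Take an orthogonal basis
$h,e_1,\dots,e_n$ with $(h,h)=-1$ and $(e_i,e_i)=1$. The simple roots of $E_n$ are
$$e_1-e_2,\ \dots,\ e_{n-1}-e_n,\quad h-e_1-e_2-e_3.$$
All its labels are $2$ or $3$. All its roots have integer coordinates and are orthogonal to
$\kappa=3h-e_1-\dots-e_n$.

\begin{theorem}
For $n\ge3$ we have $\nu(E_n)\ge\binom{n+1}{3}$. Equality holds for every $n\ge9$, except
possibly for $n=11,12,13,15,21$. In these five cases $\nu(E_n)\le\binom{n+1}{3}+1$.
\end{theorem}

\begin{proof}
1) The group contains all permutations of the $e_i$. So the vectors
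$$e_i-e_j\quad(i<j),\qquad h-\sum_{i\in A}e_i\quad(\#A=3)$$
are roots. Two roots of the second kind have inner product $\#(A\cap A')-1$, and one checks in
the same way that any two of the listed roots have inner product $0$ or $\pm1$. They form a
crossing set of size $\binom n2+\binom n3=\binom{n+1}{3}$. Theorem~\ref{main}(iv) now settles
the case $n=10$ and gives the last assertion.

\medskip

2) In the remaining cases $n-9$ is not a divisor of $12$. So it is divisible by $8$, by $9$, or
by a prime $\ell\ge5$; this includes $n=9$. Put
$$z=-\kappa-(n-9)e_1.$$
Then $(z,\kappa)=0$ and $(z,e_n)=1$. Moreover, $(z,x)$ is divisible by $n-9$ for every integer
vector $x$ orthogonal to $\kappa$, including $x=z$.

Let $\beta_1,\dots,\beta_N$ be a crossing set, with Gram matrix $G$. The vectors
$\beta_i-(\beta_i,e_n)z$ lie in the $(n-1)$-dimensional space orthogonal to $\kappa$ and $e_n$.
Their Gram matrix $G'$ is congruent to $G$ modulo $n-9$. By Lemma~\ref{cubic}, the integer
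matrix
$$K=\big(4G_{ij}'^{\,3}-G'_{ii}G'_{jj}G'_{ij}\big)$$
has rank at most $\binom{n+1}{3}$. It is congruent to $24I$ modulo $n-9$, and it remains to show
that it is invertible.

If $\ell\ge5$ divides $n-9$, then $K$ is invertible modulo $\ell$. If $9$ divides $n-9$, then
$K/3\equiv8I$ modulo $3$. If $8$ divides $n-9$, then $G'_{ii}/2\equiv1$ modulo $4$. Hence
$K/4\equiv(G_{ij}^3-G_{ij})=6I$ modulo $4$, and so $K/8\equiv I$ modulo $2$. In every case
$N\le\binom{n+1}{3}$.
\end{proof}

For instance, the Niblo--Reeves complex of $E_{10}$ has dimension $165$.

\medskip

We end with some consequences of Theorems~\ref{main} and~\ref{En}. Denote by $\nu(n,M)$ the
maximum of $\nu(W)$ over the Coxeter groups of rank $n$ whose finite labels are at most $M$.

\subsection{}\label{order}
\begin{corollary}
For all $n\ge2$ and $M\ge3$,
$$\tfrac1{11}(n^3+nM)\ \le\ \nu(n,M)\ \le\ 28\,(n^3+nM).$$
If $M\ge84n^2$, then $\nu(n,M)=nM/2$ for even $n$, and $\nu(n,M)=(n-1)M/2+1$ for odd $n$.
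\end{corollary}

\begin{proof}
For $d\ge2$ we have $\binom{5d+2}{3}\le(5d+1)^3/6\le28d^3$, which gives the upper bound. By
Theorem~\ref{En} (and trivially for $n=2$) we have $\nu(n,M)\ge\binom{n+1}{3}\ge n^3/8$. Now take
the product of $\lfloor n/2\rfloor$ dihedral groups of order $2M$, with one more factor of order
$2$ if $n$ is odd. All its walls intersect, and their number is the value stated in the last
assertion. This number is at least $nM/3$, and the lower bound follows.

Suppose that $M\ge84n^2$, and let $\F$ be a crossing set. Put $b=\lfloor n/2\rfloor-w_\F$ and
$d=n-2w_\F$. If $b=0$, then $\F_0$ lies in a space of dimension $d\le1$, so $\#\F_0\le d$. If
$b\ge1$, then $2\le d\le3b$, and Proposition~\ref{wide} gives
$\#\F_0\le28d^3\le84bn^2\le bM$. In both cases $\#\F\le w_\F M+\#\F_0$ is at most the stated
value.
\end{proof}

\subsection{}
\begin{corollary}
Among the Coxeter groups of rank $n\ge3$ with labels in $\{2,3,4,6,\infty\}$, which are the Weyl
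groups of Kac--Moody algebras, the maximum of $\nu(W)$ lies between $\binom{n+1}{3}$ and
$\binom{n+2}{3}+5n$. In particular it is $n^3/6+O(n^2)$.
\end{corollary}

This follows from Theorem~\ref{main}(ii), (iii) and Theorem~\ref{En}.

\subsection{}
\begin{corollary}
Let $W'$ be a reflection subgroup of a Coxeter group of rank $n$, and suppose that all the
labels of its canonical Coxeter system are finite. Then the rank of $W'$ is at most
$\binom{5n+2}{3}$.
\end{corollary}

\begin{proof}
Any finite subset $\F$ of the canonical simple system is a crossing set. Its roots are positive
and have non-positive inner products, so a plane contains at most two of them. By
Proposition~\ref{wide},
$$\#\F\le2w_\F+\binom{5(n-2w_\F)+2}{3}\le\binom{5n+2}{3}.\qedhere$$
\end{proof}

Finiteness results for such $2$-spherical subgroups were obtained by Caprace \cite{Ca}. Note
that the bound in the last corollary does not involve the labels of the ambient group.

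\end{document}
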